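\documentclass{amsproc}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Schwartz class Parseval wavelets]
{Schwartz class Parseval wavelets with prescribed multiplicity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplicity functions of smooth, well localized Parseval
wavelets in $L^2(\R^d)$, for every expansive integer dilation. A bounded
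multiplicity function belongs to a Parseval wavelet in the Schwartz class
exactly when, up to a null set, it is lower semicontinuous and positive near the
origin. The number of generators can then be the least one allowed by the
consistency equation, and unbounded multiplicity functions occur as well. This
answers a question of Baggett, Jorgensen, Merrill and Packer. We also prove that
every Parseval wavelet is an $L^2$ limit of Parseval wavelets that have the same
number of generators and have smooth, compactly supported Fourier transforms.
\end{abstract}
\maketitle

\section{Introduction}

A wavelet for $L^2(\R^d)$ is a finite family $\psi=(\psi_1,\dots,\psi_r)$ whose
integer translates, dilated by the powers of an expansive integer matrix $A$,
suffice to expand every function in the space. One would like to meet three
demands at the same time:
\begin{enumerate}
\item The expansion should preserve norms, with $r$ as small as possible.
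\item The generators should decay quickly in both time and frequency.
\item It should be possible to prescribe the multiresolution structure behind
the expansion.
\end{enumerate}

The third demand is made precise by the generalized multiresolution analyses
(GMRAs) of Baggett, Medina and Merrill \cite{BMM}. The core subspace of a GMRA
carries a representation of $\Z^d$, which is described by a multiplicity
function $m$ on the torus $\T^d$. A classical multiresolution analysis has
$m\equiv1$, while for the Journ\'e wavelet $m$ takes the values $0$, $1$ and
$2$. The possible functions $m$ were found by Baggett and Merrill \cite{BM} and
by Bownik, Rzeszotnik and Speegle \cite{BRS}. The wavelets used there have
characteristic functions as Fourier transforms, and so they violate (2). For
orthonormal bases this conflict cannot be removed: by theorems of
Lemari\'e-Rieusset \cite{Le} and Auscher \cite{Au}, mild regularity and decay
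force $m$ to be constant.

Parseval frames leave more room. Lawton \cite{L} and Bratteli and Jorgensen
\cite{BJ} showed that classical filters produce Parseval wavelets even when they
fail to produce orthonormal ones. Baggett, Jorgensen, Merrill and Packer
\cite{BJMP} extended this to the matrix-valued filters of \cite{BCM}, and a
general extension principle for such filters was given by Bownik and Rzeszotnik
\cite{BR1}. When $m$ is not constant the filters are discontinuous.
Nevertheless, in \cite{BJMP} and \cite{BJMP05} the discontinuities were made to
cancel for the Journ\'e multiplicity function. This gave, for each finite $n$, a
Parseval wavelet of class $C^n$ with a $C^\infty$ Fourier transform. The authors
of \cite{BJMP} asked whether good behavior in both time and frequency can be
achieved for every multiplicity function. We know of no earlier general result
on this question.

A related line of work tries to smooth a given wavelet. Hern\'andez, Wang and
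Weiss \cite{HWW} did this for certain orthonormal wavelets on the line, and Han
\cite{Han} for Parseval wavelet sets made of finitely many suitably separated
intervals. Merrill \cite{Me} and King \cite{K} treated particular sets in higher
dimensions. Benedetto and King \cite{BK} found that smoothing by convolution can
leave a gap between the frame bounds, and King \cite{K} showed that the natural
extensions of Han's method to higher dimensions fail.

In this paper we settle both problems, for all $d$ and all $A$. Let $m$ be an
integrable multiplicity function of a GMRA, and let $\widetilde m$ be its
complementary multiplicity function. We prove in Theorem \ref{main} that $m$
belongs to a Schwartz class Parseval wavelet with $r$ generators if and only if,
after a change on a null set,
\[
m\text{ is lower semicontinuous},\qquad m\ge1\text{ near }0,\qquad
\widetilde m\le r .
\]
The scaling functions can be taken in the Schwartz class too. All these
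functions can be made to decay faster than $e^{-|x|^\beta}$ for every $\beta<1$,
while their Fourier transforms decay at any rate chosen in advance. Neither
statement can be improved in general: exponential decay in time forces $m$ to be
constant, and so does compact support in frequency when $\widetilde m\equiv r$.

Our second result, Theorem \ref{density}, says that the Parseval wavelets with
$\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$ are dense in the set of all
Parseval wavelets with the same number of generators. If the multiplicity
function of the given wavelet meets the conditions above, then it can be
approximated by Schwartz class Parseval wavelets with that same multiplicity
function.

We do not begin with filters and then estimate an infinite product. We work
instead with the solutions of the refinement equation, and change them by small,
compactly supported perturbations that preserve the Parseval property exactly.
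Section 2 sets up this point of view and proves that the conditions above are
necessary. In Section 3 we show how one such perturbation raises the
multiplicity by one on an open set, and we use ergodicity to show that repeating
the step exhausts $m$. In Section 4 we use a Rokhlin tower to cut an arbitrary
Parseval wavelet into finite pieces, which can be smoothed independently.

\section{Multiplicity functions and generalized filters}

Throughout, $A$ is an expansive $d\times d$ integer matrix, $B=A^t$,
$N=|\det A|$, and $r\ge1$. We put $\tau_zf(t)=f(t+z)$,
$\delta f(t)=\sqrt Nf(At)$ and
$\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. Let
$\pi:\R^d\to\T^d=\R^d/\Z^d$ be the quotient map. We say that $\xi$ lies
\emph{over} $\pi\xi$, and write $\xi\equiv\eta$ when $\pi\xi=\pi\eta$. A
\emph{ray} is an orbit $\{B^j\xi:j\in\Z\}$ with $\xi\ne0$.

The endomorphism $\alpha$ of $\T^d$ induced by $B$ is $N$-to-one, measure
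preserving and ergodic, and $\bigcap_{j\ge0}B^j\Z^d=\{0\}$. We set
\[
\cL f(\omega)=\sum_{\alpha\zeta=\omega}f(\zeta),\qquad\text{so that}\qquad
\int\cL f=N\int f .
\]
Every null set in $\R^d$ is contained in a null set invariant under $B^{\pm1}$
and $\Z^d$, and we discard such sets when dealing with measurable functions. We
regard $\C^n$ as the span of the first $n$ standard basis vectors
$e_1,e_2,\dots$ of $\ell^2$, with $\C^\infty=\ell^2$.

\begin{definition}
A \emph{GMRA} is an increasing sequence of closed subspaces $V_j=\delta^jV_0$ of
$L^2(\R^d)$, with dense union and trivial intersection, such that $V_0$ is
invariant under all $\tau_z$, $z\in\Z^d$. A family
$\psi=(\psi_1,\dots,\psi_r)$ in $L^2(\R^d)$ is a \emph{Parseval wavelet} if
$\{\delta^j\tau_z\psi_k\}$ is a Parseval frame for $L^2(\R^d)$. Its \emph{space
of negative dilates} $V_0(\psi)$ is the closed span of the
$\delta^j\tau_z\psi_k$ with $j<0$.
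\end{definition}

We use two standard facts. First, write $\Psi=\widehat\psi:\R^d\to\C^r$. By
\cite{RS,Bw1}, $\psi$ is a Parseval wavelet if and only if, almost everywhere,
\begin{equation}\label{char}
\sum_{j\in\Z}|\Psi(B^j\xi)|^2=1,\qquad
\sum_{j\ge0}\langle\Psi(B^j\xi),\Psi(B^j(\xi+q))\rangle=0\quad
(q\in\Z^d\setminus B\Z^d).
\end{equation}
Second, let $V$ be the closed span of the integer translates of countably many
functions $f_i$. The \emph{fiber} of $V$ at $\omega$ is the closed span of the
sequences $(\widehat f_i(\xi))_{\pi\xi=\omega}$. The fibers determine $V$, and
the dimension of the fiber at $\omega$ is the \emph{multiplicity function}
$m(\omega)$ of $V$; see \cite{Bw2}. For a GMRA with $m$ finite, the
complementary multiplicity function is given by the consistency equation
$\widetilde m=\cL m-m$.

Let $\psi$ be a Parseval wavelet. The frame operator of the part of the system
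with $j\ge0$ commutes with the $\tau_z$, and hence so does that of the part with
$j<0$. The closed range of the latter is $V_0(\psi)$. Thus $V_0(\psi)$ is
invariant under the $\tau_z$, and it is generated by the integer translates of
the $\delta^j\psi_k$, $j<0$. We call its multiplicity function $m_\psi$. In
other words,
\begin{equation}\label{rank}
m_\psi(\omega)=\operatorname{rank}\big[\widehat\psi_k(B^j\xi)\big],
\end{equation}
where the rows are indexed by the $\xi$ over $\omega$ and the columns by the
pairs $(j,k)$ with $j\ge1$. Put
\[
Q(\xi,\eta)=\sum_{j\ge1}\langle\Psi(B^j\xi),\Psi(B^j\eta)\rangle ,
\]
and let $Q(\omega)$ be the matrix of these numbers for $\xi,\eta$ over $\omega$.
It is positive, its closed range is the fiber of $V_0(\psi)$, and
\begin{equation}\label{trace}
\int_{\T^d}\operatorname{tr}Q(\omega)\,d\omega=\frac1{N-1}\sum_k\|\psi_k\|_2^2 .
\end{equation}

\begin{lemma}\label{basic}
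If $\psi$ is a Parseval wavelet with $r$ generators, then $m=m_\psi$ is
integrable, and almost everywhere
\begin{gather}
m\le\cL m\le m+r,\tag{A1}\label{A1}\\
m(\omega)\le\#\{\xi\text{ over }\omega:\ m(\pi B^{-j}\xi)\ge1\text{ for all }
j\ge0\}.\tag{A2}\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi\equiv\eta$. By \eqref{char}, the sum
$Q(\xi,\eta)+\langle\Psi(\xi),\Psi(\eta)\rangle$ equals
$Q(B^{-1}\xi,B^{-1}\eta)$ if $\xi-\eta\in B\Z^d$, and is $0$ otherwise. So
$\bigoplus_{\alpha\zeta=\omega}Q(\zeta)$ is obtained from $Q(\omega)$ by adding
a positive matrix of rank at most $r$. For $t>0$ let $n_t(\omega)$ count the
eigenvalues of $Q(\omega)$ that exceed $t$. This function is integrable by
\eqref{trace}, and the min-max principle gives $n_t\le\cL n_t\le n_t+r$. Hence
$(N-1)\int n_t\le r$. Letting $t\to0$, we obtain \eqref{A1} and the
integrability of $m$. Finally, the rank of $Q(\omega)$ is at most the number of
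its nonzero diagonal entries, and $Q(B^{-j}\xi,B^{-j}\xi)\ge Q(\xi,\xi)$ for
$j\ge0$. This gives \eqref{A2}.
\end{proof}

\begin{remark}
A translation invariant space with finite multiplicity function has dilates with
trivial intersection \cite{Bw3}, so $\{\delta^jV_0(\psi)\}$ is a GMRA. The
finiteness of $m_\psi$ is thus tied to Baggett's problem
\cite[Problem 2.5]{BR2}, to which Dai \cite{Dai} has posted an affirmative
answer for dyadic wavelets on the line. We included the argument because Section
4 needs it, and we do not count it among the new results of this paper.
\end{remark}

\begin{definition}
An integrable function $m:\T^d\to\{0,1,2,\dots\}$ is \emph{$r$-admissible} if it
satisfies \eqref{A1}, \eqref{A2} and the following two conditions.
\begin{enumerate}
\item[(A3)] $m\ge1$ almost everywhere in a neighborhood of $0$.
\item[(A4)] $m$ agrees almost everywhere with a lower semicontinuous function
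with values in $\{0,1,\dots,\infty\}$.
\end{enumerate}
\end{definition}

If $m$ is the multiplicity function of a GMRA, then \eqref{A2} and the first
half of \eqref{A1} hold automatically \cite{BM,BRS}. The second half of
\eqref{A1} says that $\widetilde m\le r$.

\begin{proposition}\label{necessary}
Let $\psi$ be a Parseval wavelet with $r$ generators. If every $\psi_k$ is
integrable, then $m_\psi$ satisfies {\rm(A4)}. If every
$(1+|x|)^\epsilon\psi_k$ is integrable for some $\epsilon\in(0,1]$, then
$m_\psi$ is $r$-admissible.
\end{proposition}

\begin{proof}
The rank in \eqref{rank} is at least $n$ exactly when some $n\times n$ minor is
nonzero. When $\Psi$ is continuous this is an open condition, which proves (A4).
Under the second hypothesis $\Psi$ is H\"older continuous, and \eqref{char}
forces $\Psi(0)=0$. Therefore
$Q(\xi,\xi)=1-\sum_{j\ge0}|\Psi(B^{-j}\xi)|^2\ge1-C|\xi|^{2\epsilon}$ almost
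everywhere, which gives (A3).
\end{proof}

We now describe the objects on which our constructions act.

\begin{definition}
A \emph{refinable pair} consists of measurable functions $\Phi:\R^d\to\ell^2$
and $\Psi:\R^d\to\C^r$ such that, whenever $\xi\equiv\eta$,
\begin{equation}\label{pair}
\langle\Phi(\xi),\Phi(\eta)\rangle+\langle\Psi(\xi),\Psi(\eta)\rangle=
\begin{cases}
\langle\Phi(B^{-1}\xi),\Phi(B^{-1}\eta)\rangle,&\xi-\eta\in B\Z^d,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
We write $R(\omega)$ for the closed span of the $\Phi(\xi)$ with $\xi$ over
$\omega$, and call $\rho(\omega)=\dim R(\omega)$ the \emph{rank} of the pair.
\end{definition}

Equation \eqref{pair} holds exactly when there are isometries
\[
L(\omega):\bigoplus_{\alpha\zeta=\omega}R(\zeta)\longrightarrow
R(\omega)\oplus\C^r
\]
that take $\Phi(B^{-1}\xi)$, placed in the summand $\zeta=\pi B^{-1}\xi$, to
$(\Phi(\xi),\Psi(\xi))$. In particular $\rho\le\cL\rho\le\rho+r$. Denote the
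restriction of $L(\alpha\zeta)$ to $R(\zeta)$ by $(H(\zeta),G(\zeta))$. We call
$H$ and $G$ the \emph{filters} of the pair. They satisfy
\begin{equation}\label{refine}
\Phi(B\xi)=H(\pi\xi)\Phi(\xi),\qquad\Psi(B\xi)=G(\pi\xi)\Phi(\xi).
\end{equation}

Every Parseval wavelet belongs to a refinable pair with
$R(\omega)=\C^{m_\psi(\omega)}$ and $|\Phi(\xi)|^2=Q(\xi,\xi)$. To see this,
apply the Gram--Schmidt process to the vectors $(\Psi(B^j\xi))_{j\ge1}$ with
$\xi$ over $\omega$, and let $\Phi(\xi)$ be the coordinates of these vectors in
the resulting basis. The converse is a form of the unitary extension principle
\cite{RS,BR1}.

\begin{lemma}\label{uep}
Let $(\Phi,\Psi)$ be a refinable pair.
\begin{enumerate}
\item Suppose that $\Phi\in L^2$ and $|\Phi(B^{-j}\xi)|\to1$ almost everywhere
as $j\to\infty$. Then $\Psi=\widehat\psi$ for a Parseval wavelet $\psi$, and
$m_\psi=\rho$. If $\Phi=(\widehat\phi_i)$, then the integer translates of the
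$\phi_i$ generate $V_0(\psi)$.
\item If $|\Phi|\le1$, then $\sum_{\pi\xi=\omega}|\Psi(\xi)|^2\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|\Psi(\xi)|\le|\Phi(B^{-1}\xi)|$, so $\Psi\in L^2$. Since
$\sum_{j\ge0}|\Phi(B^j\xi)|^2$ is integrable, $\Phi(B^j\xi)\to0$ almost
everywhere. Summing \eqref{pair} at $(B^j\xi,B^j\eta)$ over $j\ge1$ therefore
gives $\langle\Phi(\xi),\Phi(\eta)\rangle=Q(\xi,\eta)$ for $\xi\equiv\eta$. Both
equations in \eqref{char} follow. Moreover $Q(\omega)$ has rank $\rho(\omega)$,
and its closed range is spanned by the sequences
$(\widehat\phi_i(\xi))_{\pi\xi=\omega}$.

(2) Take scalars $a_\xi$ for finitely many $\xi$ over $\omega$. Applying
\eqref{pair} $n$ times gives
\[
\Big|\sum_\xi a_\xi\Psi(\xi)\Big|^2\le\sum_{\alpha^n\zeta=\omega}
\Big|\sum_{\pi B^{-n}\xi=\zeta}a_\xi\Phi(B^{-n}\xi)\Big|^2 .
\]
For large $n$ each inner sum has at most one term, so the right side is at most
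$\sum|a_\xi|^2$. Thus the $\Psi(\xi)$ form a Bessel sequence with bound $1$ in a
space of dimension $r$.
\end{proof}

\section{Construction of Schwartz class frame wavelets}

We say that a smooth function is of \emph{class $\cG$} if it belongs to every
Gevrey class, that is, if for each $s>1$ and each compact subset of its domain
there is a bound $|\partial^\gamma f|\le C(\gamma!)^s$. This class is preserved
by products, by affine substitutions, and by composition with real analytic
functions \cite{Ro}. It contains the function equal to $\exp(-e^{1/t})$ for
$t>0$ and to $0$ for $t\le0$, as Cauchy's estimates on the discs
$|z-t|\le t^2/10$ show. Hence it contains functions that are positive exactly on
a given open cube. It also contains $[0,1]$-valued functions that equal $1$
exactly on a given closed cube and vanish off a slightly larger one.

Fix a locally bounded function $w\ge1$ on $\R^d$. For scalar or vector valued
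$f$ and $n\ge1$, put
\[
\|f\|_{(n)}=\sum_\gamma(\gamma!)^{-1-1/n}\sup_\xi\,
w(\xi)(1+|\xi|)^n|\partial^\gamma f(\xi)| .
\]
These norms increase with $n$, and they are finite on compactly supported
functions of class $\cG$. By the Leibniz rule, the same expression without the
factor $w(\xi)(1+|\xi|)^n$ is a Banach algebra norm, and it bounds the norm of a
multiplier for $\|\cdot\|_{(n)}$.

For the next three statements, $m:\T^d\to\{0,1,\dots,\infty\}$ is any lower
semicontinuous function with $m\ge1$ near $0$. Every admissible function has
such a representative.

\begin{definition}
A refinable pair is \emph{regular} (relative to $m$) if it has the following
properties.
\begin{enumerate}
\item[(R1)] $\Phi$ has finitely many nonzero components, $\Phi$ and $\Psi$ are
compactly supported and of class $\cG$, and \eqref{pair} holds everywhere.
\item[(R2)] $\Phi=e_1$, and hence $\Psi=0$, in a neighborhood of $0$.
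\item[(R3)] $\Phi(\xi)\in\C^{m(\pi\xi)}$ for all $\xi$.
\item[(R4)] The open set $\Omega$ on which $\rho$ is locally constant has full
measure.
\end{enumerate}
\end{definition}

Near a point of $\Omega$, the space $R(\omega)$ has a basis of the form
$\Phi(\xi_i)$, where the $\xi_i$ are local lifts of $\omega$. The projection
onto $R(\omega)$ is therefore of class $\cG$ on $\Omega$. By \eqref{refine}, so
are $H$ and $G$, if we extend them by zero on $R(\omega)^\perp$.

By a \emph{small ball} we mean an open ellipsoid $O$ centered at $0$ such that
$B^{-1}\overline O\subset O$, the map $\pi$ is injective on $\overline O$, and
$m\ge1$ on $\pi(O)$. Since $B$ is expansive, there are arbitrarily small ones.
Every ray meets $O\setminus B^{-1}O$ exactly once. Our first lemma lets us
switch rays off smoothly near the origin.

\begin{lemma}\label{cutoff}
Let $O$ be a small ball. Let $\Gamma_1\subset\Gamma$ be unions of rays, with
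$\Gamma_1$ closed and $\Gamma$ open in $\R^d\setminus\{0\}$. There are
$[0,1]$-valued functions of class $\cG$, namely $f$ and $g$ on $\R^d$ and a
$B$-invariant function $\chi$ on $\R^d\setminus\{0\}$, such that:
\begin{enumerate}
\item $f(\xi)^2+g(\xi)^2=f(B^{-1}\xi)^2$, $f=1$ near $0$, and $\{f=0\}$ has null
boundary;
\item $g$ has compact support in $O$, and $f=\chi$ off $B^{-1}O$;
\item $\chi=1$ on $\Gamma_1$, and $\chi=0$ near every nonzero point outside
$\Gamma$.
\end{enumerate}
In particular, regular pairs exist.
\end{lemma}

\begin{proof}
The compact set $B^{-1}\overline O\setminus B^{-2}O$ meets every ray. Cover the
part of it outside $\Gamma$ by the interiors of finitely many closed cubes
$I_a\subset O\setminus(\Gamma_1\cup\{0\})$. Take $[0,1]$-valued functions $b_a$
of class $\cG$, compactly supported in $O\setminus(\Gamma_1\cup\{0\})$ and equal
to $1$ exactly on $I_a$. Put $\theta=\frac\pi2\big(1-\prod_a(1-b_a)\big)$ and
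\[
f(\xi)=\prod_{j\ge0}\cos\theta(B^{-j}\xi),\quad
g(\xi)=\sin\theta(\xi)\,f(B^{-1}\xi),\quad
\chi(\xi)=\prod_{j\in\Z}\cos\theta(B^j\xi).
\]
The products are locally finite, and $\{f=0\}$ is the locally finite union of
the sets $B^jI_a$, $j\ge0$. Properties (1)--(3) follow. If $\Gamma$ is empty,
then $f$ and $g$ vanish off $O$, and $(fe_1,ge_1)$ is a regular pair.
\end{proof}

For a rank function $\rho$, define
\[
X(\rho)=\big\{\omega:\ \rho(\omega)<m(\omega),\quad
\rho(\omega)<\cL\rho(\omega),\quad
\cL\rho(\alpha\omega)<\rho(\alpha\omega)+r\big\}.
\]
The first inequality says that there is room for a new component of $\Phi$ over
$\omega$. The second says that such a component can be split off from $\Psi$.
The third says that $L(\alpha\omega)$ can accept one more input. The following
proposition is the key step.

\begin{proposition}\label{augment}
Let $(\Phi,\Psi)$ be a regular pair of rank $\rho$, and suppose that
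$X=X(\rho)$ has positive measure. There is an open set $U\subset X$ with
$|U|>|X|/(2N)$, and for all small $\epsilon>0$ there is a regular pair
$(\Phi_\epsilon,\Psi_\epsilon)$ of rank $\rho+\chi_U$, such that
$(\Phi_\epsilon,\Psi_\epsilon)\to(\Phi,\Psi)$ in every norm $\|\cdot\|_{(n)}$ as
$\epsilon\to0$. If $\Phi=e_1$ on a small ball $O$, then also $\Phi_\epsilon=e_1$
on $O$.
\end{proposition}

\begin{proof}
We first choose $U$. Let $\Omega_1$ be the set of $\omega$ such that $\omega$,
$\alpha\omega$ and all preimages of these two points lie in $\Omega$. It is open
and has full measure, and $X\cap\Omega_1$ is open because $m$ is lower
semicontinuous. Up to a null set, $\T^d$ is the union of $N$ open sets on which
$\alpha$ is injective. So there is an open set $X_1$ with $|X_1|>|X|/(2N)$ whose
closure $K$ lies in $X\cap\Omega_1$, such that $\alpha$ is injective on $K$ and
$0\notin\alpha(K)$. The points over $\alpha(K)$ are bounded away from $0$. Hence
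there is an $M\ge1$ with $\Phi(B^M\xi)=0$ at all these points, that is,
\begin{equation}\label{nil}
H(\alpha^M\omega)\cdots H(\alpha\omega)=0\qquad(\omega\in K).
\end{equation}

The set $W=\{\omega:\alpha^j\omega\notin K\text{ for }0\le j\le M\}$ is an open
neighborhood of $0$. By ergodicity, the closed sets
$Z_p=\{\omega:\alpha^j\omega\notin W\text{ for }0\le j\le p\}$ have measure
tending to $0$. Fix $p$ so large that the open set
\[
X_2=\{\omega\in X_1\setminus Z_p:\ \alpha^j\omega\in\Omega\text{ for }
0\le j\le M+1\}
\]
has measure greater than $|X|/(2N)$. This set has the following property.
\begin{quote}
$(*)$ If $0=n_0<n_1<\dots<n_q$, with $n_{i+1}-n_i\le M+1$ and
$\alpha^{n_i}\omega\in X_2$ for all $i$, then $q<p$.
\end{quote}
Indeed, $\alpha^j\omega\notin W$ for $0\le j\le n_q$, while $\omega\notin Z_p$.

Near each point of $X_2$ we can make three choices.
\begin{enumerate}
\item[(a)] An index $k$ such that the vectors $(\Phi(\xi),\Psi_k(\xi))$, with
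$\xi$ over $\omega$, span $R(\omega)\oplus\C$. It exists because the vectors
$(\Phi(\xi),\Psi(\xi))$ span a space of dimension $\cL\rho(\omega)>\rho(\omega)$.
\item[(b)] A unit vector $u(\omega)\in\C^{m(\omega)}$, of class $\cG$ and with
finitely many nonzero components, that is orthogonal to $R(\omega)$.
\item[(c)] A unit vector $v(\omega)\in R(\alpha\omega)\oplus\C^r$, of class
$\cG$, that is orthogonal to the range of $L(\alpha\omega)$.
\end{enumerate}
For (b) and (c), choose a suitable vector at the given point, project it onto
the relevant subspace at nearby points, and normalize. The projections are of
class $\cG$ because the dimensions are locally constant on $\Omega_1$. In (b) we
also use (R3) and the lower semicontinuity of $m$.

Now let $U$ be a union of finitely many open cubes with disjoint closures in
$X_2$. We take $|U|>|X|/(2N)$, and the cubes so small that $k$, $u$ and $v$ are
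defined near the closure of each. Let $s$ be a $[0,1]$-valued function of class
$\cG$ on $\T^d$ that is positive exactly on $U$.

Next we construct the new pair. Write elements of $\ell^2\oplus\C^r$ as
$y=(y',y'')$. For $\omega$ near $\overline U$, define
$v_n(\omega)\in R(\alpha^n\omega)\oplus\C^r$ by
\[
v_1=v,\qquad v_{n+1}(\omega)=
\big(H(\alpha^n\omega)v_n'(\omega),\,G(\alpha^n\omega)v_n'(\omega)\big).
\]
By \eqref{nil}, $v_n=0$ for $n>M+1$. By the choice of $X_2$, each $v_n$ is of
class $\cG$. For a scalar function $t$ that vanishes off $\pi^{-1}(U)$, and a
function $\Theta$ with values in $\ell^2\oplus\C^r$, put
\[
\cT t(\xi)=\sum_{n=1}^{M+1}t(B^{-n}\xi)\,v_n(\pi B^{-n}\xi),\qquad
\cS\Theta(\xi)=s(\pi\xi)\,\Theta''_{k(\pi\xi)}(\xi).
\]
Both operations preserve compact support, the class $\cG$, and vanishing on $O$.
Also $\cT t(\xi)\in R(\pi\xi)\oplus\C^r$. Property $(*)$ says that
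$(\cS\cT)^p\cS=0$. So, with $\Theta_0=(\Phi,\Psi)$, the functions
\[
t=\sum_{q=0}^{p-1}\epsilon^{q+1}(\cS\cT)^q\cS\Theta_0,\qquad
\Theta=\Theta_0+\cT t
\]
are compactly supported and of class $\cG$, and they satisfy
$t=\epsilon\cS\Theta$. The definition of the $v_n$ and \eqref{refine} give
\begin{equation}\label{newref}
\Theta(B\xi)=\big(H(\pi\xi)\Theta'(\xi),\,G(\pi\xi)\Theta'(\xi)\big)
+t(\xi)\,v(\pi\xi).
\end{equation}
Define
\[
\Phi_\epsilon(\xi)=\Theta'(\xi)+t(\xi)\,u(\pi\xi).
\]
Let $\Psi_\epsilon(\xi)$ be $\Theta''(\xi)$ with its $k$th coordinate multiplied
by $\sqrt{1-\epsilon^2s(\pi\xi)^2}$.

We check \eqref{pair}. Put $R^+(\omega)=R(\omega)\oplus\C u(\omega)$ for
$\omega\in U$, and $R^+(\omega)=R(\omega)$ otherwise. Each $\omega$ has at most
one preimage $\zeta$ in $U$. Sending $u(\zeta)$ to $v(\zeta)$ therefore extends
$L(\omega)$ to an isometry from $\bigoplus_{\alpha\zeta=\omega}R^+(\zeta)$ into
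$R(\omega)\oplus\C^r$. By \eqref{newref}, this isometry takes
$\Phi_\epsilon(B^{-1}\xi)$ to $\Theta(\xi)$. Since $t=\epsilon s\Theta''_k$, the
passage from $\Theta(\xi)$ to $(\Phi_\epsilon(\xi),\Psi_\epsilon(\xi))$ is also
an isometry, and it depends only on $\pi\xi$. Thus the new pair satisfies
\eqref{pair}, and (R1) and (R3) hold.

The function $\cS\Theta_0$ vanishes on $O$, so $t$ and $\cT t$ vanish there too,
and (R2) follows. The functions $t$ and $\cT t$ are polynomials in $\epsilon$
without constant term. Moreover $\sqrt{1-\epsilon^2s^2}\to1$ in the Banach
algebra norms mentioned above. This gives the convergence.

It remains to compute the rank. The functions $\Theta'$ and $\Phi$ differ only
over the compact set
$K'=\bigcup_{n=1}^{M+1}\alpha^n(\overline U)\subset\Omega$. By compactness, for
small $\epsilon$ the vectors $\Theta'(\xi)$ over $\omega$ still span $R(\omega)$
for every $\omega\in K'$. Likewise the vectors
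$(\Theta'(\xi),\Theta''_k(\xi))$ still span $R(\omega)\oplus\C$ for every
$\omega\in\overline U$. As $s>0$ on $U$, the vectors $\Phi_\epsilon(\xi)$ span
$R^+(\omega)$ for every $\omega$. The rank is thus $\rho+\chi_U$, and (R4) holds
because $\partial U$ is null.
\end{proof}

The next lemma shows that this step can be repeated until the rank reaches $m$.
The second half of its proof adapts the counting argument used for scaling sets
in \cite{BRS}.

\begin{lemma}\label{exhaust}
Let $m$ be $r$-admissible. Let $\rho$ be a measurable integer-valued function
with $0\le\rho\le m$ and $\rho\le\cL\rho\le\rho+r$, and with $\rho\ge1$ near
$0$. If $X(\rho)$ is null, then $\rho=m$ almost everywhere.
\end{lemma}

\begin{proof}
Let $Y=\{\rho<\min(m,\cL\rho)\}$. If $\omega\in Y\setminus X(\rho)$, then at the
point $\alpha\omega$ we have
\[
\rho+r=\cL\rho<\cL m\le m+r,
\]
so that $\alpha\omega\in Y$. By ergodicity, $Y$ is null or has full measure. In
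the second case $\cL\rho=\rho+r$ almost everywhere. Then
$(N-1)\int\rho=r\ge(N-1)\int m$, although $\rho<m$. So $Y$ is null.

After discarding an invariant null set, we may assume that $\rho=\cL\rho$ on
$Z=\{\rho<m\}$. Suppose that $Z$ is not empty, and let $\omega\in Z$ be a point
at which $\rho|_Z$ takes its least value $i$.

Assume that $i=0$. By \eqref{A2} there is a $\xi$ over $\omega$ with
$m(\pi B^{-j}\xi)\ge1$ for all $j\ge0$. Since $\rho=\cL\rho$ on $Z$, induction
shows that $\rho(\pi B^{-j}\xi)=0$ for all $j\ge0$. This is impossible, because
$\rho\ge1$ near $0$.

Assume that $i\ge1$. Since $\cL\rho(\omega)=i<m(\omega)\le\cL m(\omega)$, some
preimage $\zeta$ of $\omega$ lies in $Z$. By minimality $\rho(\zeta)=i$, and
$\rho$ vanishes at the other preimages. These are then not in $Z$, so $m$
vanishes at them as well. Repeating the argument, we see that $\omega$ has only
one backward orbit along which $m\ge1$. Distinct points $\xi$ over $\omega$ give
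distinct backward orbits $(\pi B^{-j}\xi)_j$. So \eqref{A2} gives
$m(\omega)\le1$, which contradicts $m(\omega)>i$.
\end{proof}

\begin{proposition}\label{limit}
Let $m$ be $r$-admissible, let $(\Phi^0,\Psi^0)$ be a regular pair, and let
$\sigma>0$. There is a refinable pair $(\Phi,\Psi)$, with all its norms
$\|\cdot\|_{(n)}$ finite, that satisfies {\rm(R2)} and {\rm(R3)}, has
$R(\omega)=\C^{m(\omega)}$ almost everywhere, and has
$\|\Psi-\Psi^0\|_{(d+1)}\le\sigma$.
\end{proposition}

\begin{proof}
We define regular pairs $(\Phi^n,\Psi^n)$, of rank $\rho_n$, by induction. Given
the $n$th pair, choose a compact set $K_n$ with $|K_n|>1-2^{-n}$ near which
$\rho_n$ is locally constant. By compactness there is a $\sigma_n>0$ with the
following property: if $\sup|\Phi-\Phi^n|\le\sigma_n$, then the values of $\Phi$
over each $\omega\in K_n$ span a space of dimension at least $\rho_n(\omega)$.
If $X(\rho_n)$ is null, we repeat the same pair. Otherwise we apply Proposition
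\ref{augment}, with $\epsilon$ so small that
\[
\|(\Phi^{n+1},\Psi^{n+1})-(\Phi^n,\Psi^n)\|_{(n+d+1)}
\le2^{-n-1}\min(\sigma,\sigma_0,\dots,\sigma_n).
\]
The pairs converge in every norm. Their limit $(\Phi,\Psi)$ satisfies
\eqref{pair}, (R2) and (R3).

The functions $\rho_n$ increase to a function $\rho\le m$. Since
\[
|X(\rho_n)|\le2N\int(\rho_{n+1}-\rho_n)
\]
and $m$ is integrable, $|X(\rho_n)|\to0$. For almost every $\omega$, the
sequence $\rho_n$ is eventually constant at the finitely many points that enter
the condition $\omega\in X(\rho_n)$. Hence $X(\rho)$ is null, and $\rho=m$
almost everywhere by Lemma \ref{exhaust}. Almost every $\omega$ lies in $K_n$
for all large $n$, so the rank of $(\Phi,\Psi)$ is at least $m$ almost
everywhere. By (R3), $R(\omega)=\C^{m(\omega)}$ almost everywhere.
\end{proof}

We have now assembled the proof of the main theorem.

\begin{theorem}\label{main}
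Let $A$ be an expansive integer matrix, let $r\ge1$, and let $m$ be a measurable
function on $\T^d$ with values in $\{0,1,\dots,\infty\}$. The following are
equivalent.
\begin{enumerate}
\item $m$ is $r$-admissible.
\item $m=m_\psi$ for a Parseval wavelet $\psi$ with $r$ generators such that
$(1+|x|)^\epsilon\psi_k\in L^1$ for some $\epsilon>0$ and all $k$.
\item $m=m_\psi$ for a Parseval wavelet $\psi$ with $r$ generators in the
Schwartz class.
\end{enumerate}
Suppose these conditions hold, and let $w\ge1$ be locally bounded. Then one can
choose $\psi$ in {\rm(3)}, together with Schwartz functions $\phi_i$ indexed by
the positive integers $i\le\operatorname{ess\,sup}m$, so that:
\begin{enumerate}
\item[(a)] the integer translates of the $\phi_i$ generate the core subspace
$V_0(\psi)$, and $\widehat\phi_i$ vanishes off $\pi^{-1}\{m\ge i\}$;
\item[(b)] $\widehat\psi_k=0$ and $\widehat\phi_i=\delta_{i,1}$ in a
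neighborhood of $0$;
\item[(c)] for every $\beta<1$,
\[
|\psi_k(x)|+|\phi_i(x)|\le C_\beta e^{-|x|^\beta},\qquad
|\widehat\psi_k(\xi)|+|\widehat\phi_i(\xi)|\le C/w(\xi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{necessary}.
Assume (1). Take a regular pair from Lemma \ref{cutoff}, and apply Proposition
\ref{limit} and then Lemma \ref{uep}. This gives a Parseval wavelet with
$m_\psi=m$ that satisfies (a) and (b). Since all the norms $\|\cdot\|_{(n)}$ are
finite, the $\psi_k$ and $\phi_i$ are Schwartz functions, and the second
estimate in (c) holds. For the first, let $h$ be one of these functions. For
$n>d$ we have
\[
|(2\pi x)^\gamma h(x)|\le\|\partial^\gamma\widehat h\|_1
\le C_n(\gamma!)^{1+1/n}.
\]
Optimizing over $\gamma$ gives $|h(x)|\le C_n'\exp(-c_n|x|^{n/(n+1)})$ with
$c_n>0$, and $n$ is arbitrary.
\end{proof}

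\begin{remark}
By \eqref{refine} and (b), $\Phi(\xi)$ is the first column of the infinite
product $\prod_{j\ge1}H(\pi B^{-j}\xi)$. The matrices $\sqrt NH$ and $\sqrt NG$
satisfy the column orthogonality relations of \cite[Theorem 2.5]{BJMP}. Suppose
that $\widetilde m\equiv r$, as happens for the multiplicity function of an
orthonormal wavelet with $r$ generators. Then $L(\omega)$ is unitary, and the
generalized filter equations of \cite{BCM,BJMP} hold as well. Near $0$, however,
only the first column of $H$ is prescribed.

For other $m$ the maps $L(\omega)$ are merely isometries, and this cannot be
avoided. For instance, take $A=2$ on the line and $m=\chi_{(-1/8,1/8)}$. The
filter equations of \cite{BJMP} force $|\widehat\psi|=\chi_{\pm(1/8,1/4)}$,
whereas Theorem \ref{main} gives a single Schwartz class wavelet.
\end{remark}

The estimates in (c) stop short of exponential decay in time and of compact
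support in frequency. The next result shows that in general they must.

\begin{proposition}\label{sharp}
Let $\psi$ be a Parseval wavelet with $r$ generators, and put $m=m_\psi$.
\begin{enumerate}
\item If $e^{\epsilon|x|}\psi_k\in L^1$ for some $\epsilon>0$ and all $k$, then
$m$ is constant.
\item If $\widetilde m\equiv r$ and $\widehat\psi$ has compact support, then
$\psi$ is orthonormal. If $\widehat\psi$ is also continuous, then $m$ is
constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The minors of the matrix in \eqref{rank} are real analytic functions of a
lift of $\omega$. Each of them vanishes either identically or only on a null
set.

(2) Take the refinable pair with $R(\omega)=\C^{m(\omega)}$ from Section 2. Then
$\Phi$ vanishes off a bounded set $K$. Put
$H_n(\zeta)=H(\alpha^{n-1}\zeta)\cdots H(\zeta)$, which is a contraction. Since
$L(\omega)$ is unitary, we have
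$\sum_{\alpha\zeta=\omega}H(\zeta)H(\zeta)^*=I$. Iterating and taking traces
gives
\[
m(\omega)=\sum_{\alpha^n\zeta=\omega}\|H_n(\zeta)\|_{HS}^2 .
\]
By \eqref{refine}, only the points $\zeta=\pi B^{-n}\xi$ with $\xi\in K$ over
$\omega$ contribute to this sum.

Choose $n_0$ so that $B^{n_0}(y+z)\notin K$ whenever
$y\in[-\frac12,\frac12]^d$ and $z\in\Z^d\setminus\{0\}$. Fix $\xi$ and let
$y=B^{-n}\xi$ with $n$ large. The range of $H_{n_0}(\pi y)$ is then spanned by
$\Phi(B^{n_0}y)$. So $H_{n_0}(\pi y)=\Phi(B^{n_0}y)a^*$ for a vector $a$ with
$|a|\le|\Phi(B^{n_0}y)|^{-1}$, and hence $H_n(\pi y)=\Phi(\xi)a^*$. The bound on
$|a|$ tends to $1$ as $n\to\infty$. We conclude that
\begin{equation}\label{dimf}
m(\omega)\le\sum_{\pi\xi=\omega}|\Phi(\xi)|^2=\operatorname{tr}Q(\omega).
\end{equation}
Since $(N-1)\int m=r$, equation \eqref{trace} gives $\sum_k\|\psi_k\|_2^2\ge r$.
The vectors of a Parseval frame have norm at most $1$. So every $\psi_k$ is a
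unit vector, the frame is an orthonormal basis, and equality holds in
\eqref{dimf}. If $\widehat\psi$ is continuous, we finish as in \cite{Au}: the
function $\operatorname{tr}Q$ is continuous on the connected set
$\T^d\setminus\{0\}$, and it is integer-valued almost everywhere.
\end{proof}

We close the section with three examples, all for dilation by $2$ on the line.

\begin{example}\label{journe}
The Journ\'e multiplicity function is $m=\chi_{S_1}+\chi_{S_2}$, where
\[
S_1=(-\tfrac27,\tfrac27)\cup(\tfrac37,\tfrac47),\qquad
S_2=(-\tfrac17,\tfrac17).
\]
It is $1$-admissible, and $\widetilde m\equiv1$. Theorem \ref{main} gives a
single Schwartz class Parseval wavelet with this multiplicity function, in place
of the $C^n$ wavelets of \cite{BJMP05}. By Proposition \ref{sharp}, no such
wavelet is band-limited.
\end{example}

\begin{example}
Let $E\subset2E$ be an open set of finite measure that contains $0$, and suppose
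that the integer translates of $2E\setminus E$ are disjoint. Then
$m(\omega)=\sum_{\pi\xi=\omega}\chi_E(\xi)$ is $1$-admissible, since $\cL m-m$
is the periodization of $\chi_{2E\setminus E}$. Put
$I_n=2^{-n^2-n-4}\cdot(1,2)$ and
\[
E=(-\tfrac18,\tfrac18)\cup\bigcup_{n\ge1}\ \bigcup_{k=1}^n\ \bigcup_{j<k}
2^j(k+I_n).
\]
The set $2E\setminus E$ is covered by $\pm[\frac18,\frac14)$ and the intervals
$2^k(k+I_n)$, $1\le k\le n$. Modulo $1$, these last intervals are disjoint
subintervals of $(0,\frac18)$. So $E$ has the required properties, and $m\ge n$
on $I_n$. Thus there is a single Schwartz class Parseval wavelet with
\emph{unbounded} multiplicity function. Its space of negative dilates is not
contained in any finitely generated translation invariant space.
\end{example}

\begin{example}
Let $E$ be the union of $(-\frac18,\frac18)$ and a closed nowhere dense subset
of $(\frac18,\frac14)$ of positive measure. The Parseval wavelet with Fourier
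transform $\chi_{2E\setminus E}$ has multiplicity function $\chi_E$, which
violates (A4). By Proposition \ref{necessary}, no Parseval wavelet with
integrable generators has this multiplicity function, however many generators
are allowed. So the question of \cite{BJMP} has a negative answer for some
multiplicity functions.
\end{example}

\section{Approximation of arbitrary Parseval wavelets}

The construction in Section 3 can start from any regular pair. We now show that
there are regular pairs near every Parseval wavelet. Equation \eqref{pair} links
each ray to infinitely many others, so that we cannot simply truncate and
smooth. We first separate most of the rays into finite groups that do not
interact. The remaining rays are switched off near the origin, where this costs
little in norm.

\begin{proposition}\label{approx}
Let $\psi$ be a Parseval wavelet with $r$ generators. Let
$m:\T^d\to\{0,1,\dots,\infty\}$ be lower semicontinuous, with $m\ge1$ near $0$
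and $m\ge m_\psi$ almost everywhere. Then $\widehat\psi$ is an $L^2$ limit of
the second members of pairs that are regular relative to $m$.
\end{proposition}

\begin{proof}
Put $\mu=m_\psi$, and take the refinable pair $(\Phi,\Psi)$ with
$\Psi=\widehat\psi$ and $R(\omega)=\C^{\mu(\omega)}$. Fix a small ball $O_0$,
and put $F=O_0\setminus B^{-1}O_0$. Let $J$ be a large integer, and set $T=J^2$
and $O=B^{-J}O_0$. For $y\in F$ we have $B^iy\in O$ exactly when $i\le-J$.

\emph{Step 1: a tower.} There is an open set $C\subset\pi((0,1)^d)$ such that
the sets $C_j=\alpha^{-j}C$, $0\le j\le T$, are disjoint and their union has
measure greater than $1-1/J$. This is Rokhlin's lemma, and it can be seen as
follows. Let $h(\omega)\ge0$ be the first time at which the orbit of $\omega$
enters a fixed set of positive measure less than $1/(J(T+1))$. The set on which
$h$ is a positive multiple of $T+1$ has the required disjointness, and its tower
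contains $\{T<h<\infty\}$. Replace this set by a large compact subset inside
$\pi((0,1)^d)$, and then by a small open neighborhood of that subset.

Let $\widetilde C\subset(0,1)^d$ be the lift of $C$. Every point over the tower
can be written in exactly one way as
\begin{equation}\label{coords}
B^{-i}(x+z),\qquad x\in\widetilde C,\quad z\in\Z^d,\quad0\le i\le T .
\end{equation}
Congruent points have the same $x$ and the same $i$.

\emph{Step 2: new filters.} By Lemma \ref{basic}, $\mu$ is integrable and
$\cL\mu\le\mu+r$. So we can choose, measurably in $\omega$, an isometry from
$\bigoplus_{\alpha\zeta=\omega}\C^{\mu(\zeta)}$ into
$\C^{\mu(\omega)}\oplus\C^r$ that takes standard basis vectors to standard basis
vectors. Let $H^\circ$ and $G^\circ$ be the corresponding filters, and put
\[
D=\{\zeta\in C_J:\ H^\circ(\alpha^{J-1}\zeta)\cdots H^\circ(\zeta)\ne0\}.
\]
Fix $\omega\in C$. Each $\zeta\in D$ with $\alpha^J\zeta=\omega$ has a basis
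vector that is carried to a basis vector of $\C^{\mu(\omega)}$, and different
$\zeta$ give different basis vectors. There are thus at most $\mu(\omega)$ such
$\zeta$, and $|D|\le N^{-J}\int\mu$.

\emph{Step 3: truncation.} Call $y\in F$ \emph{good} if:
\begin{enumerate}
\item[(G1)] $\pi y\in C_j$ for some $j=j(y)$ with $2J\le j\le T-J$;
\item[(G2)] $\alpha^{j-J}\pi y\notin D$;
\item[(G3)] $y$ is interior to $F$, and $\alpha^i\pi y\notin\pi(\overline O)$
for $1\le i\le T$;
\item[(G4)] $\kappa(y):=|\Phi(B^{-J}y)|^{-1}\le2$.
\end{enumerate}
Since $\pi$ is injective on $F$, the first three conditions fail on a set of
measure at most
\[
4/J+(T+1)N^{-J}\int\mu+TN^{-J}.
\]
Also $\kappa\to1$ almost everywhere as $J\to\infty$. So the measure of the set
of points of $F$ that are not good tends to $0$.

For good $y$, call the points $B^iy$ with $i\le j(y)$ \emph{active}. An active
point outside $O$ lies over $C_{j-i}$. By (G3), it is not congruent to any point
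of $O$. Define $(\Phi_1,\Psi_1)$ to be zero at inactive points, and put
\[
(\Phi_1,\Psi_1)(B^iy)=
\begin{cases}
(e_1,0),&i\le-J,\\
\kappa(y)\,(\Phi,\Psi)(B^iy),&-J<i\le j-J,\\
(H^\circ,G^\circ)(\pi B^{i-1}y)\,\Phi_1(B^{i-1}y),&j-J<i\le j.
\end{cases}
\]
By (G2), $\Phi_1$ vanishes at the last active point $B^jy$. Off $O$ we have
$\Phi_1(\xi)\in\C^{\mu(\pi\xi)}$.

We claim that $(\Phi_1,\Psi_1)$ is a refinable pair. Let $\xi\equiv\eta$. If
either point is inactive, both sides of \eqref{pair} vanish. If both are active
and one lies in $O$, then $\xi=\eta$ and both sides equal $1$. Otherwise both
lie over the same set $C_l$. For $l<J$, equation \eqref{pair} holds because
$H^\circ$ and $G^\circ$ come from isometries.

For $l\ge J$, it is the equation for $(\Phi,\Psi)$ multiplied by the two factors
$\kappa$. The only case needing comment is that in which $\xi-\eta\in B\Z^d$ and
one of the congruent active points $B^{-1}\xi$, $B^{-1}\eta$ lies in $O$. Then
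$\xi=\eta$, and $|\Phi_1(B^{-1}\xi)|=1=\kappa|\Phi(B^{-1}\xi)|$. This proves the
claim.

It follows that $|\Phi_1|$ does not increase along rays, so $|\Phi_1|\le1$. By
Lemma \ref{uep}(2), the integral of $|\Psi_1|^2$ over
$\pi^{-1}(C_0\cup\dots\cup C_{J-1})$ is at most $rJ/(T+1)$. The remaining part
of $\Psi_1$ is bounded by $2|\Psi|$, and it equals $\kappa(y)\Psi(B^iy)$ at
$B^iy$ when $y$ is good and $|i|<J$. So this part converges to $\Psi$ locally in
measure. By dominated convergence,
\begin{equation}\label{conv1}
\|\Psi_1-\Psi\|_2\to0\qquad\text{as }J\to\infty .
\end{equation}

\emph{Step 4: freezing the values.} Now fix $J$. For $x\in\widetilde C$, let
$\Sigma(x)$ be the set of $z\in\Z^d$ such that $x+z$ is the last active point of
its ray. All these sets lie in one finite set $\Sigma$. The function $\Psi_1$
vanishes except at the points \eqref{coords} with $z\in\Sigma(x)$. Its values at
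the points \eqref{coords} with $z\in\Sigma$ form a bounded vector function of
$x$.

Let $x_0$ be a Lebesgue point of this function, outside the null sets we have
discarded. For $x$ close to $x_0$ and $z\in\Sigma(x_0)$, the point of $F$ on the
ray through $x+z$ satisfies (G1), with the same $j$ as for $x_0+z$, and also
(G3). By lower semicontinuity we have, in addition,
\begin{equation}\label{room}
m(\pi B^{-i}(x+z))\ge\mu(\pi B^{-i}(x_0+z))\qquad(0\le i\le T).
\end{equation}
By the Vitali covering theorem, we can choose finitely many disjoint open cubes
$I_a\subset\widetilde C$, centered at such points $x_a$, on which these
statements hold. We can also arrange that they cover as much of $\widetilde C$
as we like, and that on each of them our vector function is as close as we like,
in mean square, to its value at $x_a$.

Let $\Gamma$ be the open set formed by the rays through the points $x+z$ with
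$x\in I_a$ and $z\in\Sigma(x_a)$. These rays are distinct, since a ray
determines its point in $F$, hence $j$, and hence $x+z$. Put
\[
(\Phi_2,\Psi_2)(B^i(x+z))=(\Phi_1,\Psi_1)(B^i(x_a+z))\qquad(i\in\Z)
\]
on these rays, and put $(\Phi_2,\Psi_2)=0$ off $\Gamma$. This function has
bounded support, takes finitely many values, and is locally constant on
$\Gamma$. It equals $(e_1,0)$ on $\Gamma\cap O$. By the choice of the cubes,
$\|\Psi_2-\Psi_1\|_2$ is as small as we like.

From now on, the active points are the points $B^{-i}(x+z)$, $i\ge0$, on the
rays of $\Gamma$. As before, those outside $O$ lie over the tower and are not
congruent to any point of $O$. The pair $(\Phi_2,\Psi_2)$ satisfies \eqref{pair}
everywhere. This is clear if one of the two points is inactive or lies in $O$.
Otherwise the two points have the same $x$ and $i$ in \eqref{coords}, and moving
$x$ to $x_a$ changes neither $\xi-\eta$ nor any term of the equation.

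\emph{Step 5: smoothing.} Define $\Gamma_1\subset\Gamma$ in the same way as
$\Gamma$, using slightly smaller closed cubes. Take $f$, $g$ and $\chi$ from
Lemma \ref{cutoff}, and put
\[
(\Phi_3,\Psi_3)=
\begin{cases}
(fe_1,ge_1)&\text{on }O,\\
\chi\cdot(\Phi_2,\Psi_2)&\text{off }O.
\end{cases}
\]
The second formula defines a function of class $\cG$ on $\R^d\setminus\{0\}$,
and it agrees with the first near $\partial O$. Moreover $\Phi_3=\chi\Phi_2$ off
$B^{-1}O$.

Let $\xi\equiv\eta$. If neither point lies in $O$, then \eqref{pair} is the
equation for $(\Phi_2,\Psi_2)$ multiplied by $\chi(\xi)\chi(\eta)$. If
$\xi=\eta\in O$, it is Lemma \ref{cutoff}(1). If $\xi\in O$ and $\eta\ne\xi$,
then $\eta$ is inactive and both sides vanish. This proves (R1), and (R2) is
clear. Property (R3) follows from \eqref{room} and the fact that $m\ge1$ on
$\pi(O)$. Off the closed null set $\partial\{f=0\}$, the subspace
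$\C\,\Phi_3(\xi)$ is locally constant. Since $\Phi_3$ has compact support, (R4)
follows. Thus $(\Phi_3,\Psi_3)$ is regular.

Finally,
\[
\|\Psi_3-\Psi_2\|_2^2\le|O|+\int_{\Gamma\setminus\Gamma_1}|\Psi_2|^2 .
\]
The first term tends to $0$ as $J\to\infty$, and the second can be made small by
the choice of $\Gamma_1$. Together with \eqref{conv1} and Step 4, this completes
the proof.
\end{proof}

\begin{theorem}\label{density}
Let $A$ be an expansive integer matrix, and let $\psi$ be a Parseval wavelet
with $r$ generators.
\begin{enumerate}
\item $\psi$ is an $L^2$ limit of Parseval wavelets with $r$ generators whose
Fourier transforms lie in $C_c^\infty(\R^d\setminus\{0\})$.
\item Let $m$ be $r$-admissible. Then $\psi$ is an $L^2$ limit of Schwartz class
Parseval wavelets with $r$ generators and multiplicity function $m$ if and only
if $m_\psi\le m$ almost everywhere.
\end{enumerate}
\end{theorem}

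\begin{proof}
For (1), apply Proposition \ref{approx} with $m\equiv\infty$, and then Lemma
\ref{uep}. For (2), suppose that $m_\psi\le m$. Proposition \ref{approx} gives a
regular pair $(\Phi^0,\Psi^0)$ with $\Psi^0$ close to $\widehat\psi$. Now apply
Proposition \ref{limit} and Lemma \ref{uep}, noting that $\|\cdot\|_{(d+1)}$
dominates a multiple of the $L^2$ norm. Conversely, suppose that
$\psi^{(n)}\to\psi$ in $L^2$. Along a subsequence the Fourier transforms
converge almost everywhere, and so do the minors of the matrix in \eqref{rank}.
Hence $m_\psi\le\liminf m_{\psi^{(n)}}$ along that subsequence.
\end{proof}

\begin{example}
By Theorem \ref{density}(2) and Example \ref{journe}, the Journ\'e wavelet is a
limit of single Schwartz class Parseval wavelets that all have the Journ\'e
multiplicity function. It is not a limit of Schwartz class orthonormal wavelets.
Those have $m\equiv1$ by \cite{Au}, so by the last part of the proof above their
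limits have $m\le1$.
\end{example}

\end{document}
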